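\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\rd}{\partial}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}

\begin{document}

\title{L\"owner equations, Hurwitz spaces and reductions\\
of the universal Whitham hierarchy of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies finite variable reductions of the universal Whitham
hierarchy in arbitrary genus. L\"owner-type equations are first derived,
rather than assumed, for any number of variables. The main result is a
rigidity theorem. If a reduction has at least two variables, and the
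characteristic curves of just one family are algebraic curves in moduli
space, then the reduction is a piece of a Hurwitz space. In genus at least
three the hypothesis concerns only the conformal structure of the spectral
curve. The statement fails for one-variable reductions. The proof rests on
a classification of collisions of driving points. As an application,
Hurwitz surfaces in the moduli space of curves are characterized by
Schiffer variations.
\end{abstract}

\section{Introduction}

A conformal map $z=p+up^{-1}+\cdots$ onto a half plane with $M$ growing
slits depends on the slit parameters through the chordal L\"owner equations
\begin{equation}
  \frac{\rd z}{\rd\lambda_j}
  =\frac{1}{p-U_j}\frac{\rd u}{\rd\lambda_j}\frac{\rd z}{\rd p},
  \qquad j=1,\ldots,M. \label{chordal}
\end{equation}
The slits can have any shape, so most solutions are highly transcendental.
The simplest exceptions come from a rational function $E(p)$. Its critical
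points serve as the $U_j$, its critical values as the $\lambda_j$, and a
fractional power of $E$ as $z$.

Gibbons and Tsarev \cite{GT96,GT99} found that (\ref{chordal}) governs the
diagonal reductions of the Benney equations. Guil, Ma\~nas and Mart\'{\i}nez
Alonso \cite{GMMA03} carried this over to Krichever's universal Whitham
hierarchy \cite{Krichever94} in genus zero. Extending \cite{TTZ06},
Takasaki and Takebe \cite{TT08} proved that every one-variable reduction
in genus zero satisfies a L\"owner-type equation. For $M\ge2$ they adopted
such equations as an ansatz, modelled on the rational functions above, and
verified it. They left open both the derivation of the ansatz and the case
of higher genus.

Since then, Odesskii \cite{Odesskii15} has constructed Gibbons--Tsarev
systems and diagonal reductions in every genus. Reductions of several
related hierarchies are treated in \cite{ATZ21}. Recently Arsie, Lorenzoni,
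Perletti and van Gemst \cite{ALPG26} showed that the dispersionless KP
equation has no reductions associated with regular non-semisimple
$F$-manifolds.

We prove two theorems, both valid in every genus. Theorem
\ref{th:Loewner} derives the L\"owner-type equations for any number of
variables, with no assumption of diagonalizability or regularity. It
prepares the ground for the main result, Theorem \ref{th:rigidity}, which
says how special the prototype of \cite{TT08} is. \emph{For $M\ge2$, a
reduction with one family of algebraic characteristic curves is a family of
branched coverings of $\PP^1$ in which $M$ branch points move.} Nothing is
assumed about the other families, the Riemann invariants or the analytic
continuation of the Lax functions.

That moving a simple branch point produces a Schiffer variation is
classical; see \cite{KK02,GAT18}. Theorem \ref{th:rigidity} is a converse
to this fact, and we have not found it in the literature. Its proof uses
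stable reduction \cite{DM69,Knudsen83} and Jouanolou's theorem
\cite{Jouanolou78,Ghys00}. The dimension count in Section 6.2 follows
Andreotti's method for pseudoconcave spaces \cite{Andreotti63}, which was
applied to leaves of foliations in \cite{BM16,Bost01}.

Section 2 fixes the setup, and Section 3 derives the L\"owner-type
equations. Section 4 states the rigidity theorem. Section 5 classifies the
degenerations of a reduction with algebraic characteristic curves, and
Section 6 completes the proof. Section 7 gives the application to the
moduli space of curves, and Section 8 concludes.

\section{Universal Whitham hierarchy of genus $g$}

\subsection{Whitham equations}

Let $\Lambda\subset\CC^M$ be a polydisc and $X\to\Lambda$ a holomorphic
family of compact Riemann surfaces $X_\lambda$ of genus $g$. It carries
disjoint sections $P_0,\ldots,P_N$ and Lax functions $z_0,\ldots,z_N$. Each
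$1/z_\alpha$ is a holomorphic fibre coordinate near $P_\alpha$ that vanishes
on $P_\alpha$.

To each time $t_I$, $I=(\alpha,n)$, belongs a differential $d\Omega_I$ with
zero $a$-periods. For $n\ge1$ its only pole is $P_\alpha$, with principal
part $d(z_\alpha^n)$. For $n=0$ and $\alpha\ge1$ it has simple poles at
$P_\alpha$ and $P_0$, with residues $-1$ and $1$. We write
$dp=d\Omega_{01}$. The hierarchy \cite{Krichever94} reads
\begin{equation}
  \rd_I\,d\Omega_J=\rd_J\,d\Omega_I, \label{Whitham}
\end{equation}
where the derivatives are taken at fixed $z_\alpha$ near each $P_\alpha$.
For $g=0$ these are the cross derivatives of the Hamilton--Jacobi equations,
which are equivalent to the dispersionless Hirota equations \cite{TT08}.
The additional times that exist for $g>0$ will not be needed.

\subsection{Reductions and L\"owner systems}

For $v\in T_\lambda\Lambda$, let $\tilde v$ be the lift of $v$ near the
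points $P_\alpha$ that annihilates the $z_\alpha$. Let $L$ denote the Lie
derivative of relative differentials. We call the family an
\emph{$M$-variable reduction} if the following hold at every $\lambda$.
\begin{itemize}
\item[(R1)] There are vectors $v_I$ that span $T_\lambda\Lambda$ and satisfy
$L_{\tilde v_I}d\Omega_J=L_{\tilde v_J}d\Omega_I$.
\item[(R2)] For $v\ne0$, the lift $\tilde v$ does not extend
holomorphically along the whole of $X_\lambda$.
\end{itemize}
If a solution of (\ref{Whitham}) depends on the times through $M$
independent functions $\lambda$, then (R1) holds with $v_I=\rd_I\lambda$.
Condition (R2) says that none of these functions is redundant.

We call the family a \emph{L\"owner system}, in coordinates
$\lambda_1,\ldots,\lambda_M$, if the lift of each
$\rd_j=\rd/\rd\lambda_j$ extends to a meromorphic vector field $V_j$ on $X$
whose polar divisor is a section $U_j$, with multiplicity one. The
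\emph{driving points} $U_j$ are required to be disjoint. For $g=0$ one has
\[
  V_j=\rd_j+\frac{\rd_ju}{U_j-p}\,\rd_p,
\]
and $V_jz_\alpha=0$ is the equation (\ref{chordal}).

The commutators $[V_j,V_k]$ are vertical and annihilate $z_0$, so they
vanish. Thus the $V_j$ span a foliation of codimension one on $X$. A
function annihilated by all $V_j$ is called a \emph{first integral}.

\section{L\"owner-type equations in multi-variable reductions}

\begin{theorem}\label{th:Loewner}
Near every point of a dense open subset of $\Lambda$, an $M$-variable
reduction is a L\"owner system in suitable coordinates. Conversely, every
L\"owner system is a reduction, and on it (\ref{Whitham}) is equivalent to
\begin{equation}
  d\Omega_J(U_j)\,\rd_I\lambda_j=d\Omega_I(U_j)\,\rd_J\lambda_j,
  \qquad j=1,\ldots,M. \label{hydro}
\end{equation}
Moreover, near $U_j$ there is a fibre coordinate $\xi_j$, unique up to
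sign, such that
\begin{equation}
  E_j=\lambda_j+\xi_j^2 \label{normal}
\end{equation}
is a first integral.
\end{theorem}

We add two comments.
\begin{itemize}
\item[1.] Where $dp(U_j)\ne0$, (\ref{hydro}) is the diagonal system
$\rd_I\lambda_j=(d\Omega_I/dp)(U_j)\,\rd_{01}\lambda_j$. For $g=0$ and $M=1$
the derivation is Theorem 1 of \cite{TT08}. The converse direction is known
\cite{GMMA03,TT08,Odesskii15}.
\item[2.] In the coordinates $(\lambda,\xi_j)$ one has
$V_j=\rd_j-(2\xi_j)^{-1}\rd_{\xi_j}$ and $V_k=\rd_k$ for $k\ne j$. So all
$V_k$ commute with the local involution $\sigma_j:\xi_j\mapsto-\xi_j$.
Every first integral is a function of $E_j$ near $U_j$, and hence is
$\sigma_j$-invariant.
\end{itemize}

\subsection{Proof of Theorem \ref{th:Loewner}: step 1}

We first fix $\lambda$ and continue $\tilde v$ meromorphically. Let $H$ be
the span of the $d\Omega_I$, and extend $d\Omega_I\mapsto v_I$ to a linear
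map $\eta\mapsto v_\eta$. Its kernel $H_0$ is infinite dimensional. By (R1),
$L_{\tilde v}\eta=0$ for all $\eta\in H_0$ and all $v$.

Choose a meromorphic lift $\hat v$ of $v$ along $X_\lambda$ whose only pole
is $P_0$. It exists because $X_\lambda\setminus P_0$ is affine. Write
$\tilde v=\hat v+\rho$ with $\rho$ vertical. For $\eta\in H_0$ we get
\[
  L_{\hat v}\eta=-d\langle\eta,\rho\rangle \qquad\text{near each }P_\alpha .
\]
The left side is a global meromorphic differential without residues. Choose
$\eta\ne0$ in $H_0$ so that its $2g$ periods vanish and the constants of
integration at the $P_\alpha$ agree. These are finitely many linear
conditions. Then $\langle\eta,\rho\rangle$ is a global meromorphic function.
Hence $\rho$ and $\tilde v$ extend meromorphically to $X_\lambda$.

\subsection{Proof of Theorem \ref{th:Loewner}: step 2}

Let $[\tilde v]$ be the principal part of $\tilde v$. It is supported away
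from the $P_\alpha$, and $v\mapsto[\tilde v]$ is injective by (R2). The
differential $L_{\tilde v}\eta$ has zero $a$-periods and principal part
$d\langle\eta,[\tilde v]\rangle$. So the equations in (R1) are equivalent to
the equality of principal parts
\begin{equation}
  \langle\eta',[\tilde v_\eta]\rangle=\langle\eta,[\tilde v_{\eta'}]\rangle
  \qquad(\eta,\eta'\in H). \label{polar}
\end{equation}

The space $H$ contains $df$ for every $f$ whose only pole is $P_0$. Its
elements therefore take arbitrary jets at finitely many other points.
Choose $\eta_0\in H$ that vanishes at no pole of any $\tilde v$, and let $D$
be the polar divisor of $\tilde v_{\eta_0}$. By (\ref{polar}),
$[\tilde v_\eta]=[(\eta/\eta_0)\tilde v_{\eta_0}]$. Thus
$v\mapsto[\tilde v]$ is an isomorphism onto the space of \emph{all}
principal parts bounded by $D$. In particular $\deg D=M$.

Now let $\lambda$ vary, with $v$ a coordinate field and $\hat v$ holomorphic
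in $\lambda$. Since $\deg D=M$, on each fibre $\phi\rho=\psi$ for a function
$\phi\ne0$ and a vector field $\psi$ whose only poles are at $P_0$ and have
bounded order. Expanded at the $P_\alpha$, this is a linear system for
$(\phi,\psi)$ with coefficients holomorphic in $\lambda$. It has a nonzero
solution for every $\lambda$, hence one that is meromorphic in $\lambda$.
So $\tilde v$ is meromorphic on the total space.

\subsection{Proof of Theorem \ref{th:Loewner}: step 3}

Over a dense open set, $D$ consists locally of disjoint sections with
constant multiplicities. Let $x=0$ be one of them, of multiplicity $k$. The
lifts commute, and they span the kernel of a holomorphic form
\[
  x^k\,dx+\sum_i a_i(x,\lambda)\,d\lambda_i .
\]
Not all $a_i(0,\lambda)$ vanish. The Frobenius theorem gives a submersive
first integral of the form $E=E^0(\lambda)+x^{k+1}\cdot(\text{unit})$. The
principal part of $\tilde v$ at $x=0$ is then that of
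$-(vE^0/E_x)\rd_x$. These principal parts span a space of dimension one, so
$k=1$ by step 2.

Thus $D=U_1+\cdots+U_M$ with distinct points. Let $\lambda_j$ be the
function $E^0$ attached to $U_j$. Then $v\lambda_j$ is a nonzero multiple of
the residue of $\tilde v$ at $U_j$. So the $\lambda_j$ are coordinates, and
the lift of $\rd_j$ has a pole only at $U_j$.

For a given L\"owner system, the same computation shows that $E^0$ is a
function of $\lambda_j$ with nonzero derivative. Normalizing it gives
(\ref{normal}). Equation (\ref{polar}) becomes (\ref{hydro}), and the vectors
with $v_I\lambda_j=(d\Omega_I/d\xi_j)(U_j)$ satisfy (R1). Condition (R2)
is clear. \qed

\section{Hurwitz reductions and algebraic characteristic curves}

\subsection{Hurwitz reductions}

A L\"owner system is a \emph{Hurwitz reduction} if it has a nonconstant
meromorphic first integral $E$ on $X$. In that case $E=\phi_j(E_j)$ near
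$U_j$, so $U_j$ is a critical point of $E:X_\lambda\to\PP^1$ with critical
value $\phi_j(\lambda_j)$. The flows of the $V_j$ are holomorphic elsewhere
and preserve $E$. So all other critical points keep their multiplicities
and values. Near $P_\alpha$, $E$ is a fixed function of $z_\alpha$.

The family is thus a piece of a Hurwitz space in which $M$ branch points
move. These are Krichever's algebraic orbits with single-valued $E$ (for
$g=0$, the rational reductions of \cite{TT08}), where we allow frozen
branch points and constant changes of the $z_\alpha$.

\subsection{Moduli map}

Put $\nu=\max(0,6-2g)$. For $g\ge3$, let $\calM$ be the moduli space of
curves of genus $g$. For $g\le2$, let $\calM$ be the moduli space of curves
with a point $P_0$ and a local coordinate $1/z_0$ modulo terms of order
$\nu$. For $g=0$ this is $\CC^3$, with coordinates $u_{02},u_{03},u_{04}$
from $z_0=p+\sum_{n\ge2}u_{0n}p^{1-n}$. When $g\ge3$ and a tangent space or a
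family is needed, we pass to the finite cover given by level three
structures.

Let $\mu:\Lambda\to\calM$ be the moduli map. The cotangent space of $\calM$
is $H^0(2K+\nu P_0)$, and $2K+\nu P_0$ has degree at least $2g+2$. This
linear system embeds $X_\lambda$ in $\PP T\calM$, and no line meets the image
in a divisor of degree three. The Kodaira--Spencer class $\mu_*\rd_j$ is
represented by the principal part of $V_j$. By Serre duality it is a
nonzero multiple of evaluation at $U_j$, that is, the \emph{Schiffer
variation} at $U_j$. We obtain the following fact.
\begin{itemize}
\item[$(*)$] The map $\mu$ is an immersion on each
$(\lambda_1,\lambda_2)$-plane. The line spanned by $\mu_*\rd_1$ and
$\mu_*\rd_2$ meets $X_\lambda$ exactly in $U_1+U_2$. For $v$ tangent to this
plane, $\tilde v$ is the only lift that has at most simple poles at
$U_1,U_2$ and, if $g\le2$, preserves the jet at $P_0$.
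\end{itemize}
The uniqueness holds because $T_{X_\lambda}(U_1+U_2-\nu P_0)$ has negative
degree.

The \emph{$j$-th characteristic curves} are the lines along which only
$\lambda_j$ varies. They carry the simple waves of (\ref{hydro}). We call
such a curve \emph{algebraic} if $\mu$ maps it into an algebraic curve.

\subsection{Rigidity theorem}

\begin{theorem}\label{th:rigidity}
For a L\"owner system of any genus with $M\ge2$, the following are
equivalent.
\begin{itemize}
\item[{\rm(a)}] It is a Hurwitz reduction.
\item[{\rm(b)}] Near a general point, $\mu$ is an algebraic function of
suitable Riemann invariants $\phi_1(\lambda_1),\ldots,\phi_M(\lambda_M)$.
\item[{\rm(c)}] The set of $(\lambda_2,\ldots,\lambda_M)$ for which the first
characteristic curve is algebraic is not contained in a countable union of
proper analytic subsets.
\end{itemize}
\end{theorem}

The following remarks describe the scope of the theorem.
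\begin{itemize}
\item[1.] A two-variable reduction that is not Hurwitz has at most countably
many algebraic characteristic curves. For $g\ge3$, condition (c) involves
neither the punctures nor the Lax functions.
\item[2.] The theorem is false for $M=1$. Take $g=0$, $\lambda=u$ and
$U=u^2$ in (\ref{chordal}). All $u_{0n}$ are polynomials in $u$. The leaves
satisfy $du/dp=u^2-p$, the Riccati form of the Airy equation, which has no
algebraic solution. A Hurwitz reduction with $\mu$ algebraic in $u$ would
have algebraic leaves.
\item[3.] It is not enough that $\mu(\Lambda)$ be algebraic. For the
waterbag reduction $z=p+\log\frac{p-a}{p-b}$, the map $\mu$ is polynomial in
$(a,b)$. A Riemann invariant is $U+\log R$, where $U$ is a critical point
and $R=(U-a)/(U-b)$. On an algebraic characteristic curve, $dU=-dR/R$ would
force $U$ and $R$ to be constant. Since $U-a=R-1$, so would be $a$ and $b$.
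\end{itemize}

The implication (b)$\Rightarrow$(c) is trivial. For (a)$\Rightarrow$(b), use
Riemann's existence theorem. Coverings with given degree, given frozen branch
points and $M$ moving ones form an algebraic variety, which is generically
finite over the space of the moving branch points $\phi_j(\lambda_j)$. The
fixed relation between $E$ and $z_0$ determines $P_0$ and the jet of $1/z_0$
algebraically. This gives (b). The next two sections prove
(c)$\Rightarrow$(a).

\section{Collisions of driving points}

\subsection{Compactification}

Assume (c). Let $\mu_1,\mu_2,\ldots$ be the coordinates of $\mu$ in an affine
chart, with $\rd_1\mu_1\not\equiv0$. A first characteristic curve is
algebraic when, for some $d$ and all $i$, the Wronskian in $\lambda_1$ of the
monomials $\mu_1^a\mu_i^b$ ($0\le a,b\le d$) vanishes on it. For fixed $d$
this is an analytic condition on $(\lambda_2,\ldots,\lambda_M)$. By (c) it
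holds identically for some $d$. So every $\mu_i$ is algebraic over the field
generated by $\mu_1$ and the meromorphic functions of
$\lambda_2,\ldots,\lambda_M$.

Fix general values of $\lambda_3,\ldots,\lambda_M$. Until Section 6.4 we take
$M=2$, and write $t=\lambda_2$ and $\xi=\xi_2$.

The $\mu_i$ generate a function field of one variable over the meromorphic
functions of $t$. Over a small disc $\DD$ around a general value of $t$, its
smooth projective model is a family $\bar\Lambda\to\DD$ of compact connected
curves. It contains an open piece of $\Lambda$. By $(*)$, the points $U_j$
and the lifts $\tilde v$ are rational in $\mu$ and its first derivatives with
respect to $(\mu_1,t)$. So they extend meromorphically over $\bar\Lambda$,
together with the family $X$.

After shrinking $\DD$, these data degenerate only on a finite union $\Delta$
of disjoint sections. Over $\Lambda^\circ=\bar\Lambda\setminus\Delta$ we
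again have commuting fields $V_1,V_2$ and the normal forms (\ref{normal}).
The invariant $\lambda_1$ is defined only locally. If $g\le2$, the $V_j$
preserve $P_0$ and the jet. If $g\ge3$, we forget $P_0$. The \emph{marked
points} are $U_1$, $U_2$ and, if $g\le2$, also $P_0$.

Let $\omega$ be the relative dualizing sheaf. Put $\calL=\omega(3P_0)$ if
$g\le2$, and $\calL=\omega$ otherwise. Choose an affine open set of the coarse
moduli space that meets $\mu(\Lambda)$, and add the preimage of its
complement to $\Delta$. Over this set a power $\calL^k$ descends to the
coarse universal curve, and has sections $f_0,\ldots,f_r$ that embed this
curve in $\PP^r$. We regard the $f_i$ as $k$-differentials on the fibres of
$X$. They are preserved by every isomorphism between fibres that, for
$g\le2$, respects $P_0$ and the jet.

Below, $(s,t)$ are local coordinates with $\Delta=\{s=0\}$. We freely replace
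$s$ by a root of $s$ and discard exceptional values of $t$. Estimates are
meant for small $s\ne0$.

\begin{proposition}\label{prop:local}
Near a general point $(0,c)$ of $\Delta$, one of the following holds for
some $\epsilon>0$ and $C>0$.
\begin{itemize}
\item[{\rm(I)}] The coordinate $\xi$ extends to the disc $|\xi|\le\epsilon$
on every fibre, and $|f_i/d\xi^k|\le|s|^{-C}$ there.
\item[{\rm(II)}] \emph{(Collision.)} One can take $\lambda_1=t+s^\ell$. There
is an open set $W\supset U_1\cup U_2$ with a first integral $E$ such that
$E=\lambda_j$ on $U_j$. On each fibre, $E:W_{s,t}\to\{|E-c|<\epsilon\}$ is a
connected branched covering of degree $2$ or $3$. It is ramified only at
$U_1$ and $U_2$, simply. If $g\le2$, then $W$ misses $P_0$. For each
$\epsilon'>0$, one has $|f_i/dE^k|\le|s|^{-C}$ where $|E-t|\ge\epsilon'$.
\end{itemize}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:local}: step 1}

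The level curves of $\lambda_1$ form a meromorphic foliation of
$\bar\Lambda$, which is regular at a general point of $\Delta$. Either
$\Delta$ is a leaf, or the foliation is transverse to it. Accordingly we can
choose $\lambda_1$ and $s$ so that $\lambda_1=s^\ell$ or
$\lambda_1=t+s^\ell$. Let $A$ and $B$ be the lifts of $\rd_t$ and $s\rd_s$.
They commute, and
\[
  B=\ell s^\ell V_1,\qquad
  A=\begin{cases}V_2&(\lambda_1=s^\ell),\\
  V_1+V_2&(\lambda_1=t+s^\ell).\end{cases}
\]

By stable reduction, the curves with their marked points extend over $s=0$
to a stable family $\calX$. Its nodes have local equations $xy=s^e$. Locally
on $\calX$, the fields $\rd_t$ and $s\rd_s$ have holomorphic lifts tangent to
the marked points. The fields $A$ and $B$ differ from these by meromorphic
sections of $\omega^{-1}$. Their pole orders along components of $s=0$ refer
to these sections.

Let $x$ be a fibre coordinate on $\calX$ with $U_2=\{x=0\}$. For $s\ne0$ write
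\[
  E_2=t+\gamma x^2+O(x^3),\qquad
  A=\rd_t+\Bigl(\frac{a_0}{x}+O(1)\Bigr)\rd_x,\qquad
  B=s\rd_s+(b_1x+b_2x^2+\cdots)\rd_x .
\]
The equations $AE_2=BE_2=0$ give
\begin{equation}
  a_0=-\frac1{2\gamma},\qquad b_1=-\frac12\,s\rd_s\log\gamma. \label{gamma}
\end{equation}
So $\gamma$ is meromorphic in $(s,t)$, and $b_1$ is holomorphic at $s=0$. If
$g\le2$, the linear coefficient of $B$ at $P_0$ is holomorphic for the same
reason: $B$ preserves the meromorphic $1$-jet of $1/z_0$.

\subsection{Proof of Proposition \ref{prop:local}: step 2}

We show that \emph{$B$ has no pole along $s=0$}. Suppose it has, and let
$\kappa>0$ be the largest pole order. Let $S$ be the sum of the marked points.
The restriction of $s^\kappa B$ to the special fibre is a nonzero section of
$\omega(S)^{-1}(2U_1)$. By step 1, this section vanishes at the marked points
other than $U_1$.

Since $\omega(S)$ is ample, the section vanishes on all components except the
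component $\Gamma$ containing $U_1$. Let $h$ be the arithmetic genus of
$\Gamma$. Let $j\ge1$ be the number of points of $\Gamma$ that lie on other
components or are marked points other than $U_1$. On $\Gamma$ the bundle has
degree $3-2h-j$, and the section has at least $j$ zeros. This forces $h=0$
and $j=1$, which contradicts stability.

\subsection{Proof of Proposition \ref{prop:local}: step 3}

Suppose that \emph{$A$ has no pole along $s=0$}. Then $1/\gamma$ is
holomorphic by (\ref{gamma}).

If $1/\gamma$ is a unit, then $xA$ is holomorphic and transverse to $U_2$, also
at $s=0$. Its first integral $E_2$, which equals $t$ on $U_2$, is then
holomorphic. So $\xi$ is a fibre coordinate on $\calX$ near $U_2$.

Otherwise write $1/\gamma=\delta^2$ with $\delta$ divisible by $s$, and put
$x=\delta x'$. By (\ref{gamma}) and step 2,
\[
  B=s\rd_s+(b_2\delta x'^2+b_3\delta^2x'^3+\cdots)\rd_{x'} .
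\]
Thus $B/s$ is holomorphic, transverse to $s=0$ and tangent to $x'=0$. The
function $\xi=x'+O(x'^2)$ is constant along its trajectories. It therefore
extends to a coordinate near $x'=s=0$.

The $f_i$ are meromorphic on $\calX$, with poles only along $s=0$. So (I) holds
in both cases.

\subsection{Proof of Proposition \ref{prop:local}: step 4}

Suppose now that \emph{$A$ has a pole along $s=0$}. Let $\kappa>0$ be the
largest pole order, and $\Gamma$ the normalization of a component where it is
attained. Put $\bar A=(s^\kappa A)|_\Gamma$ and $\bar B=B|_\Gamma$. The field
$\bar A$ has at most simple poles at $U_1,U_2$ and no others. It vanishes at
the nodes and at $P_0$.

From $[B,s^\kappa A]=\kappa s^\kappa A$ we get $[\bar B,\bar A]=\kappa\bar A$.
So the meromorphic function $e=\bar B/\bar A$ satisfies
\begin{equation}
  \bar A(e)=-\kappa. \label{e}
\end{equation}
The poles of $e$ are the zeros of $\bar A$. Its remaining critical points are
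the poles of $\bar A$, and are simple.

We claim that \emph{if $U_j\in\Gamma$, then $U_j$ is a pole or a critical point
of $e$}. Suppose that $U_2$ is neither. Since $\bar B$ vanishes at $U_2$, so
does $e$, and (\ref{e}) gives $\bar B=(-\kappa x+\cdots)\rd_x$. By
(\ref{gamma}), $\gamma$ vanishes to order $2\kappa$ in $s$. Then $a_0$ has a
pole of order $2\kappa>\kappa$, a contradiction.

Now consider $U_1$. If $\lambda_1=s^\ell$, then $A$ is tangent to $U_1$, so $U_1$
is a pole of $e$. If $\lambda_1=t+s^\ell$, exchange the indices $1$ and $2$ by
using the coordinates $(s,\lambda_1)$. This keeps $A$ and replaces $B$ by
$-\ell s^\ell V_2$. Steps 1 and 2 apply to the new field, and $e$ changes by a
constant by (\ref{e}). So the argument for $U_2$ applies, and the claim is
proved.

Let $e$ have poles of orders $m_i$, and $q\le2$ other critical points. Counting
zeros and poles of $\bar A$ gives
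\[
  \sum_i(m_i+1)+2g(\Gamma)=2+q\le4 .
\]
If $g(\Gamma)>0$, then $e$ would have degree one, which is impossible. So
$\Gamma$ is rational, and by stability it has at least three nodes or marked
points. All of these are poles or critical points of $e$. For $q\le1$ there
is only one pole, hence at most two such points.

Therefore $q=2$, and $e$ has either one triple pole or two simple poles. Both
$U_1$ and $U_2$ are critical points with finite values. In particular
$\lambda_1=t+s^\ell$.

\subsection{Proof of Proposition \ref{prop:local}: step 5}

We construct $E$ and $W$. Near a point of $\Gamma$ where $e$ is finite, write
$A=\rd_t+a\rd_x$ and $B=s\rd_s+b\rd_x$. The foliation is defined by
\[
  \vartheta=dt-\frac{dx}{a}+\frac ba\,\frac{ds}{s}.
\]
By step 4, $1/a$ and $b/a$ are holomorphic and divisible by $s^\kappa$. So
$\vartheta$ is holomorphic, and its pull-back to $s=0$ is $dt$. By the Frobenius
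theorem there is a unique local first integral $E$ with $E|_{s=0}=t$. These
local functions glue by uniqueness. The equation $sE_s=(b/a)E_t$ gives
\[
  E=t+s^\kappa h,\qquad h|_{s=0}=e/\kappa,\qquad Bh=-\kappa h .
\]
On $U_j$ the function $E$ depends only on $\lambda_j$ and equals $t$ at $s=0$. So
$E=\lambda_j$ there.

Fix a large $R$. For $|s|\le s_0$ and $t$ near $c$, let $W^0_{s,t}$ be the piece
$|h|\le R$ near $\Gamma$. For $s\ne0$, the function $h$ makes it a connected
covering of a disc, of degree $2$ or $3$, ramified only at $U_1$ and $U_2$.

Consider the real flow of $-B$, under which $s\mapsto e^{-\tau}s$. Along it
$|h|$ strictly increases. So a trajectory that leaves $W^0$ never returns. It
exists for all $\tau\ge0$, because the family is proper and the only pole of $B$
lies inside $W^0$.

Enlarge $W^0_{s,t}$ by the images of the boundaries $\rd W^0_{s',t}$, where $s'$
lies on the ray through $s$ and $|s|<|s'|<s_0$. Extend $E$ to be constant along
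trajectories. The extension is a holomorphic first integral, since the flow is
holomorphic and preserves the foliation. Each trajectory meets $\rd W^0$ only
once. Hence the added part is an unramified covering of the annulus
\[
  R|s|^\kappa<|E-t|<Rs_0^\kappa .
\]
Restricting to $|E-c|<\epsilon$ gives $W$. It misses $P_0$, which is invariant
under the flow and lies outside $W^0$.

For the estimate, choose a smooth Hermitian metric on $\calL$ over $\calX$. On
$\rd W^0_{s',t}$ the norm $\|dE\|$ is comparable to $|s'|^\kappa$. Outside $W^0$,
the field $B$ is holomorphic and tangent to $P_0$, so $L_B$ acts on $\calL$ with
bounded coefficients. Since $L_B\,dE=0$, the function $\log\|dE\|$ has bounded
derivative along the flow. The flow time is at most $\log(s_0/|s|)$. Hence
$\|dE\|$ is bounded below by a power of $|s|$ on $W\setminus W^0$. This proves
(II). \qed

\subsection{Exchange of the driving points}

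A connected covering of a disc with exactly two simple ramification points is
unique up to isomorphism in each of the degrees $3$ and $2$. So in case (II),
$W_{s,t}$ has one of the models
\begin{equation}
  E=b+x^3-3a^2x\quad(\lambda_{1,2}=b\pm2a^3),
  \qquad\text{or}\qquad
  y^2=(E-\lambda_1)(E-\lambda_2). \label{models}
\end{equation}
The coordinate $x$ or $y$ is determined up to a root of unity. It can therefore
be chosen locally holomorphic in $(s,t)$.

\begin{lemma}\label{lem:exchange}
In case {\rm(II)}, put $\iota(s,t)=(e^{3\pi i/\ell}s,\,t+s^\ell)$. There is an
isomorphism $X_{s,t}\to X_{\iota(s,t)}$, holomorphic in $(s,t)$, that preserves
$E$ and the $f_i$ and exchanges $U_1$ and $U_2$.
\end{lemma}

\paragraph*{Proof}
Join $(s,t)$ to $\iota(s,t)$ by the path on which $\lambda_1+\lambda_2$ is fixed
and $\lambda_1-\lambda_2$ rotates by $3\pi$. This path exchanges $\lambda_1$ and
$\lambda_2$, and takes $a$ to $-a$. The models (\ref{models}) at its two ends are
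thus the same, with $U_1$ and $U_2$ exchanged. This identifies the two sets $W$.

The complement of $W\cap\{|E-c|<\epsilon/2\}$ contains no pole of $V_1$ or $V_2$,
and its boundary is invariant. Lifting the path identifies these complements.
If $g\le2$, this identification preserves $P_0$ and the jet.

On the overlap, $x$ is a branch close to $(E-b)^{1/3}$, and $y$ is a branch close
to $\pm\bigl(E-\frac12(\lambda_1+\lambda_2)\bigr)$. These branches are
single-valued functions of the small parameters $a^2$ and
$(\lambda_1-\lambda_2)^2$, which describe closed loops. So the two
identifications agree on the overlap, and they glue. \qed

\section{Construction of a global first integral}

Shrink $\DD$ so that each component of $\Delta$ is of type (I) or of type (II) at
all its points. Let $\Lambda^\circ_c$ be the curve $t=c$ in $\Lambda^\circ$. We
shall use the following theorem of Jouanolou \cite{Jouanolou78,Ghys00}: \emph{a
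singular holomorphic foliation of codimension one on a projective manifold that
has infinitely many invariant irreducible hypersurfaces has a nonconstant
rational first integral.}

Let $G$ be the set of $\lambda$ for which $X_\lambda$ has a nonconstant
$\sigma_1$-invariant meromorphic function. Steps 1--3 show that $G$ has positive
measure when $M=2$. Step 4 deduces (a) for every $M\ge2$.

\subsection{Proof of Theorem \ref{th:rigidity}: step 1}

Suppose that all components of $\Delta$ are of type (I), and fix $c\in\DD$. By
compactness, $\xi^2$ is defined on discs of a uniform radius around $U_2$ over
all of $\Lambda_c^\circ$. Its level curves are tangent to $V_1$. The estimate in
(I) shows that the ratios $f_i/f_j$ are meromorphic on the compactifications of
these curves. So the curves are algebraic.

By Jouanolou's theorem, $V_1$ has a rational first integral on the algebraic
surface $X|_{\Lambda_c^\circ}$. Near $U_1$ it is a function of $E_1$. On a general
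fibre it is therefore nonconstant and $\sigma_1$-invariant. Since $c$ is
arbitrary, $G$ has positive measure.

\subsection{Proof of Theorem \ref{th:rigidity}: step 2}

Suppose from now on that some component is of type (II). Fix $c\in\DD$. Let
$\mathcal{Z}_c$ be the germ of the leaf $E_2=c$ along the curve
$U_2|_{\Lambda^\circ_c}$. It is a smooth surface, on which $t=c-\xi^2$.

\begin{lemma}\label{lem:leaf}
The image of $\mathcal{Z}_c$ in $\PP^r$ lies in an algebraic surface.
\end{lemma}

\paragraph*{Proof}
Let $F$ be a form of degree $n$ in the $f_i$ that does not vanish identically on
$\mathcal{Z}_c$. On $\mathcal{Z}_c$ we expand
\[
  \Phi=F/(dE_2)^{kn}=\varphi\,\xi^m+O(\xi^{m+1}),\qquad m\ge-kn .
\]
The coefficient $\varphi\not\equiv0$ is holomorphic on a fixed connected cover of
$\Lambda^\circ_c$, of degree at most two, on which $\xi$ is single valued. We
estimate $\varphi$ at the punctures. Below, $C$ is independent of $F$ and $n$,
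and $C_F$ is independent of $s$.

At a puncture of type (I), fix $s$ and consider the disc $t=c-\xi^2$ of a small
fixed radius in the leaf. The maximum principle for $\Phi/\xi^m$ gives
\begin{equation}
  |\varphi|\le C_F|s|^{-Cn}. \label{estI}
\end{equation}

At a puncture of type (II), $\Phi=F/dE^{kn}$ is defined on the whole surface
$\{E=c\}\subset W$. It is holomorphic outside $U_1$ and $U_2$, and has order $m$
along $U_2$. \emph{By Lemma \ref{lem:exchange} it has the same order $m$ along
$U_1$.}

Fix $s$, and consider the bordered Riemann surface
\[
  Z_s=\{E=c,\ |t-c|\le\epsilon'\},
\]
where $\epsilon'$ is small and independent of $s$. It meets each of $U_1$ and
$U_2$ once. In the cubic model of (\ref{models}) we have
\[
  c-t=(x-a)^2(x+2a),\qquad 4a^3=s^\ell,
\]
and we put $y=x^2-a^2$. In the quadratic model we have
\[
  y^2=(c-t-s^\ell)(c-t).
\]
In both cases the zeros of $y$ on $Z_s$ are $U_1$ and $U_2$, and they are simple.
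On $\rd Z_s$, $|y|$ is bounded above and below uniformly in $s$. At $U_2$, $|y/\xi|$
is a constant multiple of $|s|^\theta$, with $\theta=\ell/6$ in the cubic case and
$\theta=\ell/2$ in the quadratic case.

Thus $\Phi/y^m$ is holomorphic on $Z_s$. By (II) it is at most $C_F|s|^{-Cn}$ on
the boundary. Evaluating it at $U_2$ gives
\begin{equation}
  |\varphi|\le C_F|s|^{\theta m-Cn}. \label{estII}
\end{equation}

By (\ref{estI}), (\ref{estII}) and $m\ge-kn$, the function $\varphi$ is
meromorphic on a fixed compact curve, with poles of order $O(n)$ at finitely many
fixed points. So it lies in a fixed vector space of dimension $O(n)$, and it has
$O(n)$ zeros. As there is at least one collision, (\ref{estII}) then gives
$m=O(n)$.

Filter the restrictions to $\mathcal{Z}_c$ of all forms of degree $n$ by the order
$m$. The filtration has $O(n)$ steps, each of dimension $O(n)$. So the Hilbert
function of the Zariski closure of the image of $\mathcal{Z}_c$ is $O(n^2)$. \qed

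\subsection{Proof of Theorem \ref{th:rigidity}: step 3}

The surface $\mathcal{Z}_c$ projects onto an open subset of $\Lambda^\circ$. By
Lemma \ref{lem:leaf}, the Zariski closure $\Sigma$ of $\mu(\Lambda)$ is therefore
a surface. By $(*)$, the general tangent plane of $\Sigma$ is a secant line of the
corresponding curve, and it determines the lifts rationally. So our foliation is
induced by an algebraic foliation of the universal curve over $\Sigma$.

For each $c\in\DD$, the Zariski closure of $\mathcal{Z}_c$ is an invariant surface
of this threefold. One algebraic surface contains at most countably many of the
$\mathcal{Z}_c$, so there are infinitely many such surfaces. Jouanolou's theorem
gives a rational first integral. On a general fibre it is nonconstant and
$\sigma_1$-invariant. Again $G$ has positive measure.

\subsection{Proof of Theorem \ref{th:rigidity}: step 4}

Return to arbitrary $M\ge2$. A meromorphic function on $X_\lambda$ is a ratio of
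two sections of $\mathcal{O}(dP_0)$ for some $d>2g$, and $\sigma_1$-invariance is an
analytic condition on the pair. So $G$ is a countable union of projections of
complex manifolds. It has positive measure by steps 1--3 and Fubini's theorem. By
Sard's theorem one of these projections is somewhere a submersion. Over a small
polydisc we thus obtain a meromorphic function on $X$ that is $\sigma_1$-invariant
and nonconstant on the fibres.

Regard $X$ as a curve over the field of meromorphic functions on this polydisc. The
$\sigma_1$-invariant elements of its function field form a subfield of finite
index. Over a smaller polydisc, this subfield defines a smooth family of curves $Y$
and a fibrewise covering $\psi:X\to Y$. Its degree is at least two, because
$\psi\circ\sigma_1=\psi$.

Every $V_j$ commutes with $\sigma_1$. It therefore preserves the subfield and
descends to a meromorphic field $\bar V_j$ on $Y$. Shrink the base again to remove
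vertical poles. Suppose $\bar V_j$ has a pole of order $n\ge1$ along a divisor. Along
a preimage of this divisor with ramification index $e$, the field $V_j$ has a pole of
order $en+e-1$. But $V_j$ has only one pole on each fibre, and it is simple. This
would force $\deg\psi=1$.

So the $\bar V_j$ are holomorphic. They commute, and their flows trivialize the
family $Y$. A nonconstant meromorphic function on one fibre of $Y$ now pulls back to
a first integral on $X$ over an open subset of $\Lambda$.

It remains to extend this first integral. Over a small neighbourhood $O$ of any point
$\lambda^*$, the family is covered by the discs $|E_j-\lambda_j^*|<\epsilon$ around the
$U_j$ and by an outer part that the flows trivialize. Take a meromorphic function on
one fibre over $O$ that is invariant under all $\sigma_j$. On the $j$-th disc it is a
function of $E_j$. It extends uniquely to a first integral over $O$, by the same
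formula on the discs and by transport on the outer part. Hence first integrals
continue along every path in the polydisc $\Lambda$, and (a) follows. \qed

\section{Hurwitz surfaces in the moduli space of curves}

For $g\ge4$ the theorem has a consequence that does not mention the hierarchy.

\begin{corollary}
Let $g\ge4$, and let $\Lambda$ be a germ of a smooth complex surface in Teichm\"uller
space. Suppose that each tangent plane is spanned by the Schiffer variations at two
distinct points $U_1,U_2$ of the curve. If uncountably many integral curves of the
first Schiffer direction are algebraic in the moduli space, then the curves $X_\lambda$
form a family of branched coverings of $\PP^1$ in which only the images of $U_1$ and
$U_2$ move.
\end{corollary}

\paragraph*{Proof}
Secant lines of the bicanonical curve meet it in two reduced points, so the $U_j$ are
holomorphic sections. Choose coordinates such that $\rd_j$ spans the $j$-th Schiffer
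direction. Then $\rd_j$ has a unique lift $V_j$ with a simple pole at $U_j$. The
commutator $[V_1,V_2]$ is a section of $T_{X_\lambda}(2U_1+2U_2)$, which has degree
$6-2g<0$. So it vanishes. Take a local leaf away from the $U_j$ as $P_0$, and a local
first integral vanishing simply on it as $1/z_0$. This defines a L\"owner system, and
Theorem \ref{th:rigidity} applies. \qed

\section{Conclusion}

The L\"owner-type equations of \cite{TT08} are forced, at general points, for any number
of variables and in any genus. Among their solutions with at least two variables, the
prototype given by branched coverings is the only one with a family of algebraic
characteristic curves.

The difference between one and several variables comes from collisions. When two driving
points collide, the symmetry of Lemma \ref{lem:exchange} exchanges them. A polynomial that
vanishes on a leaf to high order along one of them must then do so along the other, and
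this is what makes the leaves algebraic.

We have assumed throughout that the Lax functions are holomorphic, so formal series are not
covered. Nor have we classified the reductions for which $\mu(\Lambda)$ is algebraic but the
characteristic curves are transcendental. The waterbag example shows that this larger class
needs a different argument.

\end{document}
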